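# Difference Equations for Truncated Theta Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive group over $\mathbb Q$ with anisotropic centre act rationally on a vector space. Levy proved that the truncated integral of an associated theta series is asymptotic, in certain cones, to an exponential polynomial in the truncation parameter. We give a short proof of the full theorem. It shows that a product of commuting difference operators nearly annihilates the integrand, and so requires no subdivision of the domain of integration beyond Arthur's partition.

## 0. Introduction

This paper gives a new proof of the main theorem of Levy's paper [7]. That theorem extends his work [6] in rank at most two, and has its origin in Weil's paper [9].

Let $G$ be a reductive group over $\mathbb Q$ with anisotropic centre, and let $\pi$ be a rational representation of $G$ on $V$. For a Schwartz–Bruhat function $f$ on $V(\mathbb A)$, Poisson summation gives

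$$\sum_{\gamma\in V(\mathbb Q)} f(\pi(g)^{-1}\gamma)=\sum_{\xi\in \hat V(\mathbb Q)}\hat f(\tilde\pi(g)^{-1}\xi),\qquad g\in G(\mathbb A),\tag{0.1}$$

where $\tilde\pi$ is the contragredient representation on the dual space $\hat V$. Weil integrated such series over $G(\mathbb Q)\backslash G(\mathbb A)$ in cases where the integral converges. In general one cuts the integral off by Arthur's truncation, which depends on a point $T$ of the positive chamber. Levy's theorem says that in each of certain cones the result is an exponential polynomial in $T$, up to an error smaller than every exponential. It holds for each geometric equivalence class in $V(\mathbb Q)$, with errors that are summable over the classes and continuous in $f$.

The proof in [7] computes the exponential polynomial. It cuts the polytopes of integration recursively along thickened weight hyperplanes and follows the vertices of the pieces as $T$ moves. It then subdivides again to control slices of the pieces, and integrates over the slices by a formula of Brion and Vergne [3].

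We show instead that the integral satisfies difference equations. Reduction theory expresses it as a finite sum of integrals $\int k(X,T)\,dX$ over vector spaces. Near any one direction in $(X,T)$-space, a shift of $T$ can be accompanied by a shift of $X$ so that $k$ is multiplied by a constant, up to a very small error. Different directions need different shifts. But shifts commute, so the product of the finitely many difference operators works in all directions at once. Integration over $X$ removes the shifts of $X$ and leaves an equation in $T$, whose approximate solutions are close to exponential polynomials.

This argument needs one Poisson summation, one lattice estimate and one transversality statement. Beyond standard facts about reductive groups, the only result we quote is Arthur's partition lemma. No lemma of [6] or [7] is assumed. We do not recover the integral formulas for the non-constant terms that are a by-product of Levy's proof.

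The analytic input, Lemma 4.2, is not new in substance. Its partial Poisson summation and its change of variables are those of [7, (4.8), (4.17)]. The description of a theta series as an approximate eigenfunction in each direction is due to Sakellaridis [8, Theorem 5.7.1], which is the closest later work. He uses it to regularize without truncation, and remarks that the truncated integrals are harder to describe than the series. Section 2 supplies the passage from the one to the other. The truncations of Zydor [11] and of Asgari and Kaveh [2] modify the integrand by alternating sums, and lead to different statements.

Two general ideas are also borrowed. Eliminating the variable of integration from a difference equation is the principle of Zeilberger's creative telescoping [10]. The first-order system in Lemma 2.1 imitates Harish-Chandra's treatment of asymptotics [5].

## 1. Preliminaries

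As in Arthur's theory, $G$ is connected, and we use the notation of [1]. Fix a minimal parabolic subgroup $P_0=MN$. Parabolic subgroups are always defined over $\mathbb Q$ and contain $P_0$. Let $A\subseteq M$ be the maximal split torus and $\mathfrak a$ the associated real vector space, with a Weyl-invariant inner product. We assume $\mathfrak a\neq0$, since otherwise there is no truncation. The open positive chamber is $\mathfrak a^+$, and the points of its closure are called *dominant*. An admissible maximal compact subgroup $K$ determines the map $H:G(\mathbb A)\to\mathfrak a$. We write $e^X$ for the element of $A(\mathbb R)^0$ with $H(e^X)=X$.

A parabolic subgroup $P=M_PN_P$ gives an orthogonal decomposition $\mathfrak a=\mathfrak a^P\oplus\mathfrak a_P$. We write $X=X^P+X_P$, and similarly for linear forms. The simple roots and fundamental weights of $G$ are $\Delta$ and $\hat\Delta$. Those of $M_P$ are $\Delta^P$ and $\hat\Delta^P$, and the usual bases of $\mathfrak a_P^*$ are $\Delta_P$ and $\hat\Delta_P=\{\varpi_\alpha:\alpha\in\Delta_P\}$. We use the following elementary facts.

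- Distinct $\alpha,\beta\in\Delta_P$ satisfy $\alpha(\beta^\vee)\le0$, and each $\alpha\in\Delta_P$ is positive on $\mathfrak a^+$.
- The elements of $\hat\Delta_P$ and $\hat\Delta^P$ are non-negative combinations of $\Delta_P$ and $\Delta^P$, respectively.
- If $\varpi\in\hat\Delta$, then $\varpi^P\in\hat\Delta^P\cup\{0\}$, and $\varpi_P$ is a non-negative combination of $\hat\Delta_P$.

Choose $T_1\in-\mathfrak a^+$ and a compact set $\omega\subset N(\mathbb A)M(\mathbb A)^1$ so that $G(\mathbb A)=P(\mathbb Q)\mathfrak S^P$ for every $P$, where

$$\mathfrak S^P=\{g\in\omega A(\mathbb R)^0K:\ \alpha(H(g)-T_1)>0\text{ for all }\alpha\in\Delta^P\}.$$

Let $F^P(\cdot,T)$ be the characteristic function of

$$P(\mathbb Q)\,\{g\in\mathfrak S^P:\ \varpi(H(g)-T)\le0\text{ for all }\varpi\in\hat\Delta^P\}.$$

It is invariant under $N_P(\mathbb A)A_P(\mathbb R)^0$ on the left and $K$ on the right, and has compact support on $M_P(\mathbb Q)\backslash M_P(\mathbb A)^1$. Let $\tau_P$ be the characteristic function of the set where all $\alpha\in\Delta_P$ are positive. Arthur's partition lemma [1, Lemma 6.4] provides $T_2\in\mathfrak a^+$ such that, whenever $T-T_2$ is dominant,

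$$\sum_P\ \sum_{\delta\in P(\mathbb Q)\backslash G(\mathbb Q)}F^P(\delta g,T)\,\tau_P(H(\delta g)-T)=1,\qquad g\in G(\mathbb A).\tag{1.1}$$

Let $\chi_P$ be the characteristic function of the set of $(X,T)\in\mathfrak a_P\times\mathfrak a$ with

$$\alpha(X)>\alpha(T_2)\quad(\alpha\in\Delta_P),\qquad \varpi(T-X)\ge0\quad(\varpi\in\hat\Delta_P).\tag{1.2}$$

On this set $X$ is dominant. Also $\varpi(T_2)\le\varpi(X)\le\varpi(T)$ for $\varpi\in\hat\Delta_P$, so that $\|X\|=O(1+\|T\|)$.

The next lemma is routine reduction theory; compare [7, (1.1)] and [4, §2].

**Lemma 1.1.** *There are finite, compactly supported measures $\sigma_P$ on $N(\mathbb A)\times G(\mathbb A)$ with the following property. If $\phi$ is a continuous function from $G(\mathbb Q)\backslash G(\mathbb A)$ to a Banach space and $T\in T_2+\mathfrak a^+$, then*

$$\int_{G(\mathbb Q)\backslash G(\mathbb A)}F^G(g,T)\phi(g)\,dg=\sum_P\int_{\mathfrak a_P}k_P(X,T)\,dX,$$

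*where*

$$k_P(X,T)=\chi_P(X,T)\,e^{-2\rho_P(X)}\int\phi(ne^Xy)\,d\sigma_P(n,y).$$

*Proof.* Suppose that $F^P(g,T_2)\tau_P(H(g)-T_2)=1$. We claim that $F^G(g,T)=1$ if and only if $\varpi(H(g)-T)\le0$ for all $\varpi\in\hat\Delta_P$.

After translating by $P(\mathbb Q)$, we may assume that $g\in\mathfrak S^P$ and that $(H(g)-T_2)^P$ is a non-positive combination of the coroots of $\Delta^P$. For $\alpha\in\Delta\setminus\Delta^P$ we then have $\alpha(H(g)-T_2)\ge\alpha_P(H(g)-T_2)>0$. Hence $g\in\mathfrak S^G$.

Put $Z=H(g)-T$, and let $Z'$ be the dominant point nearest to $Z$. Define $R$ by $\Delta^R=\{\alpha\in\Delta:\alpha(Z')=0\}$. Then $Z'-Z$ is a non-negative combination of the coroots of $\Delta^R$, so $F^R(g,T)\tau_R(Z)=1$. By (1.1), $F^G(g,T)=1$ exactly when $R=G$, that is, when $\varpi(Z)\le0$ for all $\varpi\in\hat\Delta$. Since $\varpi^P(Z)\le\varpi^P(H(g)-T_2)\le0$, these inequalities follow from those with $\varpi\in\hat\Delta_P$. This proves the claim.

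Now insert (1.1), taken at $T_2$, in the integral and unfold. In the term for $P$ write $g=ne^Xmk$, with $dg=e^{-2\rho_P(X)}dn\,dX\,dm\,dk$. By the claim, the product of the characteristic functions is $F^P(m,T_2)\chi_P(X,T)$. We may take $n$ in a relatively compact fundamental domain for $N_P(\mathbb Q)\backslash N_P(\mathbb A)$, and $m$ in a relatively compact set of representatives for the support of $F^P(\cdot,T_2)$ in $M_P(\mathbb Q)\backslash M_P(\mathbb A)^1$. Let $\sigma_P$ be the image of $F^P(m,T_2)\,dn\,dm\,dk$ under $(n,m,k)\mapsto(n,mk)$. ∎

Two vectors of $V(\mathbb Q)$ are *geometrically equivalent* if the Zariski closures of their geometric orbits contain the same closed orbit. Invariant polynomials separate closed orbits, so this means that every $G$-invariant polynomial takes the same value on both. Let $\mathfrak O$ be the set of classes. For $\mathfrak o\in\mathfrak O$ and $T\in\mathfrak a^+$, put

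$$\phi_{\mathfrak o}(g,f)=\sum_{\gamma\in\mathfrak o}f(\pi(g)^{-1}\gamma),\qquad J^T_{\mathfrak o}(f,\pi)=\int_{G(\mathbb Q)\backslash G(\mathbb A)}F^G(g,T)\,\phi_{\mathfrak o}(g,f)\,dg.$$

The Schwartz–Bruhat space $\mathcal S(V(\mathbb A))$ is the inductive limit of its *Fréchet pieces* $\mathcal S(V(\mathbb R))\otimes W$, where $W\subset C_c^\infty(V(\mathbb A_{\rm fin}))$ is finite-dimensional. A seminorm is continuous if it is bounded on every compact subset of every piece. Indeed, a discontinuous seminorm on a Fréchet space is unbounded on some null sequence.

## 2. A result on difference equations

In this section $\mathfrak a$ may be any Euclidean space, and functions take values in a complex Banach space $E$. Following [7], we call a function on $\mathfrak a$ *t-finite* if it is a finite sum $\sum_\lambda q_\lambda(T)e^{\lambda(T)}$, with real exponents $\lambda\in\mathfrak a^*$ and polynomials $q_\lambda$ having coefficients in $E$.

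A function $u$ on a Euclidean space is *negligible at* a point $w_*\ne0$ if there is an open cone $U\ni w_*$ such that, for every $c>0$,

$$e^{c\|w\|}u(w)\to0\quad\text{as }w\to\infty\text{ in }U.\tag{2.1}$$

A family is *uniformly negligible* if one cone serves for all its members and the convergence is uniform. Write $S_Yu(w)=u(w+Y)$. We need four properties, of which the first three also hold for families.

1. Negligibility at $w_*$ is preserved by finite sums, and by multiplication by functions of at most exponential growth. The integral of a uniformly negligible family against a finite measure is negligible.
2. If $u$ is negligible at $w_*$, so is $S_Yu$, uniformly for $Y$ in any bounded set. To see this, narrow the cone.
3. If $u$ is negligible at every point of a compact set, then (2.1) holds on an open cone containing that set. To see this, take a finite subcover.
4. A t-finite function that is negligible at some point is zero. Indeed, on a ray it is a finite sum $\sum t^je^{at}v_{a,j}$, in which the non-zero term with lexicographically largest $(a,j)$, if there is one, dominates. So the function vanishes on $U$, and then everywhere by analyticity.

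**Lemma 2.1.** *Let $J:\mathfrak a\to E$ be measurable and locally bounded, let $T_*\ne0$, and let $\nu_1,\dots,\nu_m\in\mathfrak a^*$, with $m\ge1$. Suppose that*

$$\prod_{i=1}^m\bigl(S_{Y_i}-e^{\nu_i(Y_i)}\bigr)J$$

*is negligible at $T_*$, uniformly for $Y_1,\dots,Y_m$ in any bounded set. Then there is a t-finite function $p$, with exponents among the $\nu_i$, such that $J-p$ is negligible at $T_*$.*

*Proof.* We first replace $J$ by a smooth function. By a *convolution* we mean an operator $C=\int S_Y\,d\sigma(Y)$, with $\sigma$ a compactly supported complex measure. Convolutions commute. If $Ce^{\nu}=0$, then $C=\int(S_Y-e^{\nu(Y)})\,d\sigma(Y)$. Integrating the hypothesis therefore shows that, for convolutions $C_i$,

$$C_1\cdots C_mJ\text{ is negligible at }T_*\text{ whenever }C_ie^{\nu_i}=0\text{ for all }i.\tag{2.2}$$

Distinct exponentials are linearly independent, so there is a convolution $B$ with density in $C_c^\infty(\mathfrak a)$ such that $Be^{\nu_i}=e^{\nu_i}$ for all $i$. Put

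$$\tilde J=J-(1-B^m)^mJ=B^mCJ,$$

where $C$ is a polynomial in $B$. Then $\tilde J$ is smooth, and $J-\tilde J$ is negligible by (2.2).

Let $\mathcal D$ be the algebra of constant-coefficient differential operators on $\mathfrak a$. Let $\mathcal I$ be the ideal generated by the products $\prod_i(\partial_Z-\nu_i(Z))$, for $Z\in\mathfrak a$. For $D\in\mathcal D$ the operator $DB$ is a convolution. Thus $D\prod_i(\partial_Z-\nu_i(Z))\tilde J$ has the form (2.2): attach one copy of $B$ to each factor, and absorb $DC$ in the first. Every element of $\mathcal I\tilde J$ is therefore negligible.

The quotient $\mathcal D/\mathcal I$ is non-zero. It is finite-dimensional, because $\mathcal I$ contains a monic polynomial in each coordinate derivative. Let $D_1=1,D_2,\dots,D_r$ represent a basis, and define matrices $L(Z)$ by

$$\partial_ZD_j\equiv\sum_lL(Z)_{jl}D_l\pmod{\mathcal I}.$$

They are linear in $Z$, they commute, and $\prod_i(L(Z)-\nu_i(Z))=0$. Decomposing into joint generalized eigenspaces shows that the entries of $e^{L(T)}$ are t-finite, with exponents among the $\nu_i$.

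Let $\Phi$ be the column vector $(D_j\tilde J)_j$, and put $u(T)=e^{-L(T)}\Phi(T)$. Then

$$\partial_Zu=e^{-L(T)}\bigl(\partial_Z\Phi-L(Z)\Phi\bigr)$$

is negligible at $T_*$. Normalize $\|T_*\|=1$. Choose a convex open cone $U\ni T_*$ on which the gradient of $u$ satisfies (2.1) and $\langle T,T_*\rangle\ge\|T\|/2$. Then $u(tT_*)$ has a limit $v\in E^r$ as $t\to\infty$.

For $T\in U$, integrate the gradient along the segment from $T$ to $\|T\|T_*$, whose points have norm at least $\|T\|/2$, and then outward along the ray. This shows that $u-v$ is negligible. So is $\Phi-e^{L(T)}v$, and we take $p$ to be the first coordinate of $e^{L(T)}v$. ∎

The next lemma takes the place of the polytope constructions of [7].

**Lemma 2.2.** *Let $\mathfrak b$ be a Euclidean space. Let $k:\mathfrak b\times\mathfrak a\to E$ be measurable and locally bounded, with $\|X\|=O(1+\|T\|)$ on its support. For $1\le i\le m$, let $s_i:\mathfrak a\to\mathfrak b$ be linear, let $\nu_i\in\mathfrak a^*$, and put*

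$$\nabla_i(Y)=S_{(s_iY,\,Y)}-e^{\nu_i(Y)}.$$

*Fix $T_*\ne0$. Suppose that for every $X_*\in\mathfrak b$ there is an $i$ such that $\nabla_i(Y)k$ is negligible at $(X_*,T_*)$, uniformly for $Y$ in any bounded set. Then $J(T)=\int_{\mathfrak b}k(X,T)\,dX$ satisfies the hypothesis, and hence the conclusion, of Lemma 2.1.*

*Proof.* Let the $Y_i$ range over a bounded set; all estimates will be uniform in them. Put

$$k'=\nabla_1(Y_1)\cdots\nabla_m(Y_m)\,k.$$

The factors commute. Given $X_*$, we may therefore apply first the factor provided by the hypothesis, and the others preserve negligibility by properties 1 and 2. Hence $k'$ is negligible at $(X_*,T_*)$ for every $X_*$.

There is a constant $b$ such that, for $\|T\|\ge1$, $k'(X,T)=0$ unless $\|X\|\le b\|T\|$. By property 3, $k'$ satisfies (2.1) on an open cone containing the compact set $\{(X,T_*):\|X\|\le b\|T_*\|\}$. By compactness, this cone contains all $(X,T)$ with $\|X\|\le b\|T\|$ and $T$ in a narrow enough cone about $T_*$. The ball $\|X\|\le b\|T\|$ has polynomial volume, so $\int k'(X,T)\,dX$ is negligible at $T_*$. Finally, translation invariance of $dX$ gives

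$$\int_{\mathfrak b}k'(X,T)\,dX=\prod_{i=1}^m\bigl(S_{Y_i}-e^{\nu_i(Y_i)}\bigr)J(T).\qquad ∎$$

*Remark.* The simplest example is $J(T)=\int_0^T\theta(X)\,dX$, where $\theta(X)-e^{\nu X}$ is negligible as $X\to+\infty$. The shift $(0,Y)$ works away from the moving endpoint, and the shift $(Y,Y)$ works away from the fixed one. Neither works everywhere, but together they show that $(S_{Y_1}-1)(S_{Y_2}-e^{\nu Y_2})J$ is negligible.

## 3. Transversality on $\mathfrak a$

We recall the cones of [7, §3]. Let $\Psi$ consist of $\Delta$ and the non-zero weights of $A$ on $V$. For $T\in\mathfrak a$, put

$$d(T)=\min\ \operatorname{dist}\bigl(\ker\Sigma,\ \operatorname{cvx}\{T_R:P\subseteq R\subseteq Q\}\bigr).$$

Here cvx denotes the convex hull, and the minimum is over all $P\subseteq Q\subsetneq G$ and $\Sigma\subseteq\Psi$ with $\operatorname{span}(\Sigma_P)\cap\mathfrak a_Q^*\ne0$.

The function $d$ is continuous and positively homogeneous. Taking $P=Q=P_0$ and $\Sigma=\{\alpha\}$ shows that it vanishes on the walls of $\mathfrak a^+$. Put

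$$\mathfrak a^{\rm reg}=\{T\in\mathfrak a^+:d(T)>0\}.$$

Levy's $\pi$-dependent cones are convex open cones covering $\mathfrak a^{\rm reg}$. We allow $\mathcal C$ to be any non-empty convex open cone in $\mathfrak a^{\rm reg}$, and write

$$\mathcal C_\varepsilon=\{T\in\mathcal C:d(T)>\varepsilon\|T\|\}.$$

The positivity of $d$ provides the shifts needed in Lemma 2.2.

**Lemma 3.1.** *Let $T_*\in\mathfrak a^{\rm reg}$, and let $X_*$ belong to the set of $X\in\mathfrak a_P$ satisfying*

$$\alpha(X)\ge0\quad(\alpha\in\Delta_P),\qquad\varpi(T_*-X)\ge0\quad(\varpi\in\hat\Delta_P).\tag{3.1}$$

*Then there is a linear map $s:\mathfrak a\to\mathfrak a_P$ such that, for all $Y\in\mathfrak a$,*

*(a) $\lambda(sY)=0$ whenever $\lambda\in\Psi$ and $\lambda(X_*)=0$;*

*(b) $\varpi(Y-sY)=0$ whenever $\varpi\in\hat\Delta_P$ and $\varpi(T_*-X_*)=0$.*

*It can be taken from a finite set of maps depending only on $G$ and $\pi$.*

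*Proof.* Let $\Sigma=\{\lambda\in\Psi:\lambda(X_*)=0\}$. It contains $\Delta^P$, so $\ker\Sigma\subseteq\mathfrak a_P$. Define $Q\supseteq P$ by $\hat\Delta_Q=\{\varpi\in\hat\Delta_P:\varpi(T_*-X_*)=0\}$. It suffices to show that the projection $\ker\Sigma\to\mathfrak a_Q$ is onto. We then choose a linear section, once for each pair $(\Sigma,Q)$, and let $sY$ be the image of $Y_Q$. We may assume $Q\ne G$.

The set (3.1) is a polytope, since $0\le\varpi(X)\le\varpi(T_*)$ on it. For $X$ in this polytope,

$$(T_*)_P-X=\sum_{\beta\in\Delta_P}\varpi_\beta(T_*-X)\,\beta^\vee$$

has non-negative coefficients. If $\varpi_\alpha(T_*-X)=0$, applying $\alpha$ gives $\alpha(X)\ge\alpha(T_*)>0$. So at most one of the two inequalities indexed by $\alpha$ is an equality. A vertex satisfies at least $|\Delta_P|$ equalities, hence exactly one for each $\alpha$. It is therefore $(T_*)_R$, where $\hat\Delta_R$ consists of the weights giving equality.

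The point $X_*$ lies on the face where the weights in $\hat\Delta_Q$ give equality. The vertices of this face have $P\subseteq R\subseteq Q$. Thus

$$X_*\in\ker\Sigma\cap\operatorname{cvx}\{(T_*)_R:P\subseteq R\subseteq Q\},$$

and $d(T_*)>0$ forces $\operatorname{span}(\Sigma_P)\cap\mathfrak a_Q^*=0$. A form in $\mathfrak a_Q^*$ that vanishes on $\ker\Sigma$ lies in $\operatorname{span}\Sigma$. It is its own projection to $\mathfrak a_P^*$, so it lies in $\operatorname{span}(\Sigma_P)$ and is zero. This proves surjectivity. ∎

## 4. The main theorem

The following is Theorem 4.1 of [7].

**Theorem 4.1.** *Let $\mathcal C$ be a non-empty convex open cone in $\mathfrak a^{\rm reg}$. For every $\mathfrak o\in\mathfrak O$ and $f\in\mathcal S(V(\mathbb A))$ there is a unique t-finite function $P_{\mathfrak o,\mathcal C}:\mathfrak a\to\mathbb C$ such that the following holds. For all $\varepsilon>0$ and $c>0$ there is a continuous seminorm $\|\cdot\|_{\varepsilon,c}$ on $\mathcal S(V(\mathbb A))$ with*

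$$\sum_{\mathfrak o\in\mathfrak O}\bigl|J^T_{\mathfrak o}(f,\pi)-P_{\mathfrak o,\mathcal C}(T)\bigr|\le\|f\|_{\varepsilon,c}\,e^{-c\|T\|}\qquad\text{for all }T\in\mathcal C_\varepsilon.$$

*The sum $P_{\mathcal C}=\sum_{\mathfrak o}P_{\mathfrak o,\mathcal C}$ converges absolutely and is t-finite.*

The inequality is printed as a strict one in [7]. For $f\ne0$, that form follows by adding $\sup|f|$ to the seminorm.

We treat all classes, and the dependence on $f$, through the choice of $E$. Fix a compact subset $\mathcal B$ of a Fréchet piece, and let $E$ be the Banach space of continuous maps $\mathcal B\to\ell^1(\mathfrak O)$. Define $\phi(g)\in E$ by

$$\phi(g):f\mapsto\bigl(\phi_{\mathfrak o}(g,f)\bigr)_{\mathfrak o\in\mathfrak O}.$$

The series $\sum_\gamma|f(\pi(g)^{-1}\gamma)|$ converges uniformly for $f\in\mathcal B$ and $g$ in a compact set, so $\phi$ is continuous.

For a dominant point $X_*$, write $V=V_-\oplus V_0\oplus V_+$ according to the sign of the weights at $X_*$. Let $\mu$ be the sum of the weights of $V_+$, counted with multiplicity.

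**Lemma 4.2.** *Let $X_*\ne0$ be dominant. There is an open cone $U\ni X_*$ such that, for every $c>0$,*

$$\bigl\|\phi(ne^{X+Z}y)-e^{\mu(Z)}\phi(ne^Xy)\bigr\|=O(e^{-c\|X\|})\quad\text{as }X\to\infty\text{ in }U,$$

*provided that $X$ and $X+Z$ are dominant and that the weights of $V_0$ vanish at $Z$. The estimate is uniform for $n\in N(\mathbb A)$, $y\in G(\mathbb A)$ and $Z$ in compact sets.*

*Proof.* Give $V_+(\mathbb Q)\backslash V_+(\mathbb A)$ volume one, and put

$$\phi^*_{\mathfrak o}(g,f)=\sum_{\gamma_0\in\mathfrak o\cap V_0(\mathbb Q)}\int_{V_+(\mathbb A)}f\bigl(\pi(g)^{-1}(\gamma_0+v)\bigr)\,dv.$$

We show that $\phi^*$ satisfies the relation exactly, and that it is close to $\phi$.

Since $X_*$ is dominant, $N$ preserves $V_+$ and $V_0\oplus V_+$. So does $e^Z$, which acts trivially on the quotient and with modulus $e^{\mu(Z)}$ on $V_+(\mathbb A)$. The conjugate $ne^Zn^{-1}$ therefore has the same properties. An affine change of the variable $v$ gives $\phi^*_{\mathfrak o}(ne^Zn^{-1}g,f)=e^{\mu(Z)}\phi^*_{\mathfrak o}(g,f)$. Taking $g=ne^Xy$, we obtain

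$$\phi^*_{\mathfrak o}(ne^{X+Z}y,f)=e^{\mu(Z)}\phi^*_{\mathfrak o}(ne^Xy,f).\tag{4.1}$$

Choose a basis of $V(\mathbb Q)$ consisting of weight vectors. It defines a pairing $\xi\cdot v$, and a Euclidean norm $\|v\|$ of the real component of $v\in V(\mathbb A)$. Let $\psi$ be a non-trivial character of $\mathbb A/\mathbb Q$. Write $ne^Xy=e^Xy'$. For dominant $X$, the element $y'=(e^{-X}ne^X)y$ stays in a compact set. Put

$$h(v)=f(\pi(y')^{-1}v),\qquad\tilde h(v_0+\xi)=\int_{V_+(\mathbb A)}h(v_0+v)\,\psi(\xi\cdot v)\,dv,$$

where $v_0\in V_0(\mathbb A)$ and $\xi\in V_+(\mathbb A)$. As $f\in\mathcal B$ and $y'$ vary, $h$ stays in a bounded subset of a Fréchet piece, and so does $\tilde h$ on $V_0\oplus V_+$. Thus both are supported in a fixed compact set at the finite places, and both are uniformly $O((1+\|v\|)^{-j})$ for every $j$.

For $\gamma_0\in V_0(\mathbb Q)$ and $\gamma_+\in V_+(\mathbb Q)$, we have $\pi(e^{-tX_*})(\gamma_0+\gamma_+)\to\gamma_0$ in $V(\mathbb R)$ as $t\to\infty$. Invariant polynomials therefore agree at $\gamma_0+\gamma_+$ and $\gamma_0$. So the vectors of $\mathfrak o$ with no $V_-$-component form the set $(\mathfrak o\cap V_0(\mathbb Q))+V_+(\mathbb Q)$. Apply Poisson summation over $V_+(\mathbb Q)$ to their contribution. The zero frequency gives $\phi^*_{\mathfrak o}$. With $a=\pi(e^X)$, it follows that

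$$\sum_{\mathfrak o}\bigl|(\phi_{\mathfrak o}-\phi^*_{\mathfrak o})(ne^Xy,f)\bigr|\le\sum_{\substack{\gamma\in V(\mathbb Q)\\ \gamma_-\ne0}}|h(a^{-1}\gamma)|+e^{\mu(X)}\sum_{\substack{\gamma_0\in V_0(\mathbb Q)\\ 0\ne\xi\in V_+(\mathbb Q)}}|\tilde h(a^{-1}\gamma_0+a\xi)|.\tag{4.2}$$

Choose $\eta>0$ and an open cone $U_1\ni X_*$ on which the weights of $V_+$ are at least $\eta\|X\|$, and those of $V_-$ are at most $-\eta\|X\|$. Let $b$ bound the norms of all the weights. In either sum on the right of (4.2), let $\gamma$ be the index (so $\gamma=\gamma_0+\xi$ in the second), and let $w$ be the argument of $h$ or $\tilde h$.

Since $a$ is trivial at the finite places, only $\gamma$ in a fixed lattice $\Lambda\subset V(\mathbb Q)$ contribute. The non-zero coordinates of such $\gamma$ are at least some fixed $\kappa>0$ in absolute value. For $X\in U_1$ we have

$$\|w\|\ge e^{-b\|X\|}\|\gamma\|\qquad\text{and}\qquad\|w\|\ge\kappa e^{\eta\|X\|},$$

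the second because a non-zero coordinate of $\gamma_-$ or of $\xi$ is stretched. With $r=\dim V+1$, the term is therefore

$$O(\|w\|^{-r-j})=O\bigl(e^{(rb-j\eta)\|X\|}\,\|\gamma\|^{-r}\bigr).$$

The sum of $\|\gamma\|^{-r}$ over $\Lambda\setminus\{0\}$ converges, and $j$ is arbitrary. Hence (4.2) is $O(e^{-c\|X\|})$ for every $c$, for dominant $X\in U_1$.

Take $U$ narrower than $U_1$, so that both $X$ and $X+Z$ lie in $U_1$ for large $X\in U$. Apply the estimate at these two points and use (4.1). ∎

*Proof of Theorem 4.1.* Put $J(T)=\int F^G(g,T)\phi(g)\,dg\in E$. Fix $T_*\in\mathfrak a^{\rm reg}$ and a parabolic subgroup $P$. We check the hypothesis of Lemma 2.2 for the function $k_P$ of Lemma 1.1. The support condition was noted after (1.2).

Let $X_*\in\mathfrak a_P$. If $X_*$ violates (3.1), then $k_P$ vanishes far out in a cone about $(X_*,T_*)$, and the pair $(s,\nu)=(0,0)$ will do.

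Otherwise $X_*$ is dominant. Take $s$ from Lemma 3.1 and put

$$\nu(Y)=(\mu-2\rho_P)(sY).$$

Only finitely many pairs $(s,\nu)$ arise in this way.

Let $Y$ range over a bounded set, and let $(X,T)$ lie far out in a narrow cone about $(X_*,T_*)$. Each inequality in (1.2) bounds one of the linear forms $\alpha(X)$, $\varpi(T-X)$ from below by a constant. If the form is positive at $(X_*,T_*)$, the inequality holds at both $(X,T)$ and $(X+sY,T+Y)$. If the form vanishes at $(X_*,T_*)$, it vanishes at $(sY,Y)$ by Lemma 3.1. Here we use that each $\alpha\in\Delta_P$ agrees on $\mathfrak a_P$ with an element of $\Delta\subseteq\Psi$.

Hence $\chi_P(X+sY,T+Y)=\chi_P(X,T)$, and so

$$\begin{aligned}&k_P(X+sY,T+Y)-e^{\nu(Y)}k_P(X,T)\\&\qquad=\chi_P(X,T)\,e^{-2\rho_P(X+sY)}\int\bigl(\phi(ne^{X+sY}y)-e^{\mu(sY)}\phi(ne^Xy)\bigr)\,d\sigma_P(n,y).\end{aligned}\tag{4.3}$$

If $X_*=0$, then $s=0$ by Lemma 3.1(a), and (4.3) vanishes.

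If $X_*\ne0$, then on a narrow enough cone $X$ lies in the cone $U$ of Lemma 4.2, and $\|X\|$ is comparable to $\|(X,T)\|$. Where $\chi_P(X,T)=1$, both $X$ and $X+sY$ are dominant. The weights of $V_0$ vanish at $sY$ by Lemma 3.1(a). Lemma 4.2 thus shows that (4.3) is negligible at $(X_*,T_*)$, uniformly in $Y$.

So Lemma 2.2 applies to each $k_P$. All large $T$ in a narrow cone about $T_*$ lie in $T_2+\mathfrak a^+$. By Lemma 1.1, there is therefore a t-finite function $p:\mathfrak a\to E$ such that $J-p$ is negligible at $T_*$.

The same $p$ works at all points near $T_*$, and it is unique by property 4. Hence one function $p$ works on the whole connected component of $\mathfrak a^{\rm reg}$ containing $\mathcal C$.

The closure of $\{T\in\mathcal C_\varepsilon:\|T\|=1\}$ is compact, and $d\ge\varepsilon$ on it. It therefore avoids the walls and lies in this component. By property 3, $J-p$ satisfies (2.1) on $\mathcal C_\varepsilon$. For bounded $T$ the functions $F^G(\cdot,T)$ are supported in a fixed compact set, so $J$ is bounded on bounded sets. Consequently

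$$\sup_{T\in\mathcal C_\varepsilon}e^{c\|T\|}\,\|J(T)-p(T)\|_E<\infty\qquad\text{for all }\varepsilon,c>0.\tag{4.4}$$

For $f\in\mathcal B$, let $P_{\mathfrak o,\mathcal C}(T)$ be the $\mathfrak o$-coordinate of $p(T)(f)\in\ell^1(\mathfrak O)$. Taking one coordinate and summing all coordinates are continuous linear forms on $\ell^1(\mathfrak O)$. So $P_{\mathfrak o,\mathcal C}$ is t-finite, and so is the absolutely convergent sum $P_{\mathcal C}$.

For small $\varepsilon$ the cone $\mathcal C_\varepsilon$ is open and non-empty, so property 4 gives the uniqueness of $P_{\mathfrak o,\mathcal C}$. In particular, $P_{\mathfrak o,\mathcal C}$ is independent of $\mathcal B$ and linear in $f$. Therefore

$$\|f\|_{\varepsilon,c}=\sup_{T\in\mathcal C_\varepsilon}e^{c\|T\|}\sum_{\mathfrak o}\bigl|J^T_{\mathfrak o}(f,\pi)-P_{\mathfrak o,\mathcal C}(T)\bigr|$$

is a seminorm, taken to be zero if $\mathcal C_\varepsilon$ is empty. By (4.4) it is bounded on every compact subset of every Fréchet piece, so it is continuous. ∎

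*Remark.* The proof also shows that $P_{\mathfrak o,\mathcal C}$ depends on $\mathcal C$ only through its component in $\mathfrak a^{\rm reg}$. Its exponents lie in the finite set of forms $(\mu-2\rho_P)\circ s$, which is independent of $f$ and $\mathfrak o$.

Levy's truncated Poisson summation formula [7, Theorem 4.3] follows. Fix any $T_0\in\mathfrak a$, expand $P_{\mathfrak o,\mathcal C}$ in exponentials and monomials in $T-T_0$, and let $J_{\mathfrak o,\mathcal C}(f,\pi)$ be the constant term. Let $\tilde{\mathfrak O}$ be the set of geometric equivalence classes for $\tilde\pi$.

**Corollary 4.3.** *We have*

$$\sum_{\mathfrak o\in\mathfrak O}J_{\mathfrak o,\mathcal C}(f,\pi)=\sum_{\tilde{\mathfrak o}\in\tilde{\mathfrak O}}J_{\tilde{\mathfrak o},\mathcal C}(\hat f,\tilde\pi),$$

*and both sums converge absolutely.*

*Proof.* Changing the signs of the weights does not change $d$, so $\mathcal C$ serves for both representations. By (0.1) and property 4, the functions $P_{\mathcal C}$ attached to $(f,\pi)$ and $(\hat f,\tilde\pi)$ coincide. The coefficients of $p(T)(f)$ lie in $\ell^1(\mathfrak O)$, and likewise for $\tilde\pi$, so constant terms may be taken class by class. ∎
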